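\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HHH}{\mathrm{H}}
\newcommand{\QQQ}{\mathrm{Q}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\mush}{\mu_{\mathrm{Sh}}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\gf}{\mathbf{g}}

\begin{document}

\title[Shelukhin's bilinear form and non-extendable quasimorphisms]{A cohomological formula for Shelukhin's bilinear form and the space of non-extendable quasimorphisms}
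\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawasaki, Kimura, Maruyama, Matsushita and Mimura attached an alternating form on the first cohomology of a closed symplectic manifold $(M,\omega)$ to each invariant quasimorphism on the universal cover of the Hamiltonian group. We compute the form of Shelukhin's quasimorphism for every $(M,\omega)$, in terms of $[\omega]$, $c_1(M)$ and the cup product. We show that the same formula, with any bounded class in place of $c_1(M)$, is also realized by an invariant quasimorphism. The form of every invariant quasimorphism is $\RR$-bilinear, so the space of non-extendable quasimorphisms has dimension at most $m(m-1)/2$, where $m$ is the first Betti number. This bound is attained for every $m$ in every dimension $2n\geq 4$. For a surface of genus at least two, the space is one-dimensional. As an application, commuting elements of $\Symp_0(M,\omega)$ have fluxes with zero cup product if $M$ is a negatively curved K\"ahler manifold.
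\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: which bilinear forms come from invariant quasimorphisms?}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. Write $G$ and $N$ for the universal covers of $\Symp_0(M,\omega)$ and $\Ham(M,\omega)$. The flux homomorphism $f\mapsto \bar f$ gives an exact sequence
\[
1\longrightarrow N\longrightarrow G\longrightarrow \HHH^1(M;\RR)\longrightarrow 1 .
\]
Let $\QQQ(N)^G$ be the space of homogeneous quasimorphisms on $N$ that are invariant under conjugation by $G$. Its quotient by the restrictions of homogeneous quasimorphisms on $G$ is the \emph{space of non-extendable quasimorphisms}, which we denote by $\VV(M,\omega)$. Our starting point is the following theorem of Kawasaki, Kimura, Maruyama, Matsushita and Mimura. Here $D(\mu)$ is the defect of $\mu$.

\begin{thm}[{\cite[Section 4]{KKMMM1}}]\label{thm=known}
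For each $\mu\in\QQQ(N)^G$ there is a unique alternating $\ZZ$-bilinear form $\bb_\mu$ on $\HHH^1(M;\RR)$ with
\[
|\mu([f,g])-\bb_\mu(\bar f,\bar g)|\leq D(\mu)\qquad(f,g\in G).
\]
The quasimorphism $\mu$ extends to a group $P$ with $N\leqslant P\leqslant G$ if and only if $\bb_\mu$ vanishes on the fluxes of $P$. In particular, $\mu\mapsto\bb_\mu$ induces an injective linear map on $\VV(M,\omega)$.
\end{thm}

This is modelled on a formula of Rousseau \cite{Rou} for open manifolds, which expresses the Calabi invariant of a commutator by the pairing $\bb_\omega(v,w)=\int_M v\,w\,[\omega]^{n-1}$.

The main results of \cite{KKMMM1} concern Shelukhin's quasimorphism $\mush$ \cite{Sh}. The form $\bb_{\mush}$ is shown there to be $\RR$-bilinear and $\Symp(M,\omega)$-invariant, and to govern the triviality of the Reznikov class \cite{Rez}. Building on \cite{KKMMM2}, it is computed for products of surfaces and for certain blow-ups of tori, and on a subspace for the product of a surface with another manifold. For a general $\mu$, the $\RR$-bilinearity of $\bb_\mu$ is proved under a continuity hypothesis, and the finite dimensionality of $\VV(M,\omega)$ is left open \cite[Subsection 4.3]{KKMMM1}. In the present paper we remove these restrictions.

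\subsection{Main result 1: the form $\bb_{\mush}$ of an arbitrary closed manifold}

We write $\langle\xi\rangle=\int_M\xi$ and $\vol(M)=\langle\omega^n\rangle$, and we denote cup products by juxtaposition. For $\eta\in\HHH^2(M;\RR)$ and $v,w\in\HHH^1(M;\RR)$, set
\begin{equation}\label{eq=B}
A_\eta=\frac{n\langle\eta\,\omega^{n-1}\rangle}{\vol(M)},\qquad
B_\eta(v,w)=nA_\eta\langle v\,w\,\omega^{n-1}\rangle-n(n-1)\langle v\,w\,\eta\,\omega^{n-2}\rangle .
\end{equation}
The last term is absent if $n=1$. For $c_1=c_1(M)$, the number $A_{c_1}$ is the average Hermitian scalar curvature.

\begin{mthm}[the explicit expression of $\bb_{\mush}$]\label{mthm=formula}
For every closed connected symplectic manifold, $\bb_{\mush}=B_{c_1}$. Thus, for all $f,g\in G$,
\[
\Bigl|\mush([f,g])-nA_{c_1}\langle\bar f\,\bar g\,\omega^{n-1}\rangle+n(n-1)\langle\bar f\,\bar g\,c_1\,\omega^{n-2}\rangle\Bigr|\leq D(\mush).
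\]
\end{mthm}

The $\RR$-bilinearity and the invariance of $\bb_{\mush}$ can be read off from this formula. The computations in \cite[Main result 4]{KKMMM1} are special cases; see \eqref{eq=product} and \eqref{eq=blowup}.

Theorem~\ref{mthm=formula} has an infinitesimal precursor. Diez and Ratiu \cite[Proposition 5.9]{DR} considered the scalar curvature momentum map on all symplectic vector fields, and showed that its non-equivariance class in Lie algebra cohomology is pulled back from a bilinear form on $\HHH^1(M;\RR)$. Theorem~\ref{mthm=formula} is a counterpart for the group and the quasimorphism, and its proof does not use their result.

\subsection{Main result 2: quasimorphisms constructed from bounded classes}

A class in $\HHH^2(M;\RR)$ is \emph{bounded} if it is represented by a bounded singular cocycle.

\begin{mthm}[realizing $B_\eta$]\label{mthm=bounded}
For every bounded class $\eta\in\HHH^2(M;\RR)$ there is $\mu_\eta\in\QQQ(N)^G$ with $\bb_{\mu_\eta}=B_\eta$.
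\end{mthm}

Note that $B_\omega=n\bb_\omega$. Hence Rousseau's formula holds up to a bounded error, for a suitable quasimorphism, on every closed manifold with bounded $[\omega]$. For surfaces of genus at least two this was shown in \cite{KKMMM1} with Py's Calabi quasimorphism \cite{Py}. Py also extended his construction to compact Hermitian locally symmetric spaces of non-compact type; see \cite[Subsection 1.1]{Sh}.

\subsection{Main result 3: the optimal bound for $\dim\VV(M,\omega)$}

\begin{mthm}[$\RR$-bilinearity and the optimal bound]\label{mthm=dimension}
\leavevmode
\begin{enumerate}
\item For every $\mu\in\QQQ(N)^G$, the form $\bb_\mu$ is $\RR$-bilinear. Hence $\dim\VV(M,\omega)\leq m(m-1)/2$, where $m=\dim\HHH^1(M;\RR)$.
\item For all $m\geq0$ and $n\geq2$, there is a closed connected symplectic $2n$-manifold with first Betti number $m$ for which equality holds.
\end{enumerate}
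\end{mthm}

Item (1) removes the hypotheses on $\mu$ from \cite[Theorems 2.3 and 2.5]{KKMMM1}. It is a short consequence of the local boundedness of quasimorphisms on $N$. For $\Ham(M,\omega)$, Edtmair \cite{Ed} proved this, together with the much stronger smooth perfectness. The weak form that we need follows from a standard category argument. Item (2) relies on Theorem~\ref{mthm=bounded}.

\subsection{Main result 4: complete determination of $\VV(M,\omega)$ in examples}

Dimension two, which is excluded from Theorem~\ref{mthm=dimension}~(2), is covered by the next theorem.

\begin{mthm}[surfaces and blow-ups of tori]\label{mthm=examples}
\leavevmode
\begin{enumerate}
\item Let $M=\Sigma_1\times\dots\times\Sigma_n$ be a product of closed symplectic surfaces. The forms $\bb_\mu$ are exactly the linear combinations of the intersection forms of those $\Sigma_i$ whose genus is at least two.
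\item Let $n\geq2$, and let $M$ be a one-point symplectic blow-up of the standard torus $\prod_{i=1}^n(\RR/2r_i\ZZ)^2$, performed inside a standard ball of radius $r<\min_ir_i$. Then $\VV(M,\omega)$ is one-dimensional and is spanned by $\mush$.
\end{enumerate}
\end{mthm}

Py's Calabi quasimorphism on a surface of genus $l\geq2$ is non-extendable \cite{KK}. By (1), \emph{every} invariant homogeneous quasimorphism on such a surface is a multiple of Py's plus an extendable one. The earlier bound for the dimension was $l(2l-1)$, and it concerned only the span of the Calabi quasimorphisms \cite[Theorem 2.3]{KKMMM1}. A uniqueness statement for certain proper subgroups of $G$ appears in \cite{KK}.

We do not determine $\VV(M,\omega)$ for every manifold. In particular, we do not know whether each $\bb_\mu$ equals $B_\eta$ for some $\eta\in\HHH^2(M;\RR)$.

\subsection{Strategy of the proofs}

Theorems~\ref{mthm=formula} and~\ref{mthm=bounded} come from one construction. We assign to each trajectory of an isotopy a number that is almost additive, and whose variation under homotopy is the integral of a closed $2$-form $\eta$. We then average over $M$. Averages of this kind go back to Barge--Ghys \cite{BG}, Entov \cite{En}, Gambaudo--Ghys \cite{GG} and Py \cite{Py}; see \cite{BM} for a version in bounded cohomology.

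The variation of the average is the Lichnerowicz cocycle $\int_M\eta(X,Y)\omega^n$. For a suitable representative $\eta$, this cocycle depends only on the fluxes of $X$ and $Y$ (compare \cite{Viz,DR}). We can therefore cancel it by an area term in $\HHH^1(M;\RR)$, and that term produces the bilinear form.

\subsection{Notation and conventions}

\begin{enumerate}
\item Commutators are $[f,g]=fgf^{-1}g^{-1}$. The \emph{flow of a closed $1$-form} $\alpha$ is the flow of the vector field $X$ with $\iota_X\omega=\alpha$, regarded as a one-parameter subgroup of $G$.
\item We define $X_H$ by $\iota_{X_H}\omega=dH$, and write $\varphi_H^t$ for its flow. The opposite sign is stated in \cite{KKMMM1}; using it in \eqref{eq=nu} would replace $\mush$ by $-\mush$. With our choice, Theorem~\ref{mthm=formula} agrees with \cite[Main result 4]{KKMMM1}, including the sign. No application depends on this choice.
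\item We write $B^M_\eta$ when the manifold has to be specified. We omit pull-backs from the notation.
\end{enumerate}

\section{Applications and organization of the present paper}

\subsection{Applications to extendability and the Reznikov class}

By \cite[Main result 3]{KKMMM1}, the Reznikov class vanishes on $\Symp_0(M,\omega)$ if and only if $\bb_{\mush}=0$ and $I_{c_1}=0$. Here $I_{c_1}$ is the Lalonde--McDuff--Polterovich homomorphism on $\pi_1(\Ham(M,\omega))$, which is the restriction of $\mush$ \cite{Sh}. The first condition is now purely cohomological.

\begin{cor}[criterion for extendability]\label{cor=ext}
The quasimorphism $\mush$ extends to $G$ if and only if
\[
A_{c_1}\langle v\,w\,\omega^{n-1}\rangle=(n-1)\langle v\,w\,c_1\,\omega^{n-2}\rangle\qquad\text{for all }v,w\in\HHH^1(M;\RR).
\]
In each of the following cases $\mush$ does not extend, and the Reznikov class is non-zero on $\Symp_0(M,\omega)$.
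\begin{enumerate}
\item $M$ is K\"ahler, $\HHH^1(M;\RR)\neq0$, and $c_1=\lambda[\omega]$ with $\lambda\neq0$.
\item $M$ is a one-point blow-up of a closed symplectic manifold of dimension at least four with $\bb_\omega\neq0$, and the size of the blow-up avoids finitely many values.
\end{enumerate}
\end{cor}

\subsection{Applications to the flux homomorphism}

Kawasaki, Kimura, Matsushita and Mimura \cite{KKMM} proved that commuting elements of $\Symp_0$ of a surface of genus at least two have fluxes with zero cup product. The next theorem extends this to higher dimensions.

\begin{thm}[constraints on commuting symplectomorphisms]\label{thm=commuting}
Let $f,g\in G$.
\begin{enumerate}
\item If $fg=gf$, then $B_\eta(\bar f,\bar g)=0$ for $\eta=c_1$ and for every bounded $\eta$.
\item Suppose that $M$ is aspherical and that $\pi_1(M)$ has trivial center. If the images of $f$ and $g$ in $\Symp_0(M,\omega)$ commute, then $B_\eta(\bar f,\bar g)=0$ for every bounded $\eta$.
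\item Suppose that $n\geq2$ and that $M$ admits a Riemannian metric of negative sectional curvature. If the images of $f$ and $g$ in $\Symp_0(M,\omega)$ commute, then $\bar f\,\bar g\,[\omega]^{n-2}=0$. In particular, $\bar f\smile\bar g=0$ if $n=2$ or if $\omega$ is K\"ahler.
\end{enumerate}
\end{thm}

One might hope that (1) always holds for elements that commute only in $\Symp_0(M,\omega)$. This is false. In particular, the term $I_{c_1}([f,g])$ in \cite[Theorem 2.7]{KKMMM1} cannot be dropped.

\begin{prop}[a counterexample in $\Symp_0$]\label{prop=counter}
There are a closed symplectic $8$-manifold, a bounded class $\eta$, and $f,g\in G$ with commuting images in $\Symp_0(M,\omega)$, such that $\bb_{\mush}(\bar f,\bar g)\neq0$ and $B_\eta(\bar f,\bar g)\neq0$.
\end{prop}

\subsection{Organization of the present paper}

Section~\ref{sec=prelim} collects preliminaries, and Section~\ref{sec=recipe} contains the averaging construction. Theorems~\ref{mthm=formula}, \ref{mthm=bounded}, \ref{mthm=dimension} and~\ref{mthm=examples} are proved in Sections~\ref{sec=Sh}, \ref{sec=bounded}, \ref{sec=dimension} and~\ref{sec=examples}, in this order. The applications are proved in Section~\ref{sec=appl}.

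\section{Preliminaries}\label{sec=prelim}

\subsection{The groups $G$ and $N$}

By Banyaga \cite{Ban}, we have $N=[G,G]=[N,N]$. A homogeneous quasimorphism $\mu$ is additive on commuting elements, and $|\mu|\leq D(\mu)$ on commutators in its domain. Theorem~\ref{thm=known} gives the limit formula
\begin{equation}\label{eq=limit}
\bb_\mu(\bar f,\bar g)=\lim_{k\to\infty}\mu([f^k,g])/k .
\end{equation}
In particular, $\bb_\mu([\alpha],[\beta])=0$ if the closed $1$-forms $\alpha$ and $\beta$ have commuting flows.

\subsection{Shelukhin's quasimorphism}

We recall the construction from \cite{Sh}. Let $J$ be an $\omega$-compatible almost complex structure. The canonical Hermitian connection induces a connection on $\Lambda=\Lambda^n_\CC(TM,J)$. We write its curvature as $-2\pi i\rho$, so that $[\rho]=c_1$, and define $S(J)$ by $S(J)\omega^n=n\rho\wedge\omega^{n-1}$.

Let $\sigma$ be an invariant K\"ahler form on the Siegel space $\mathrm{Sp}(2n,\RR)/\mathrm{U}(n)$, and let $\Omega=\int_M\sigma\,\omega^n$ be the induced form on the space of all $J$. We rescale $\sigma$ by a non-zero real constant so that $H\mapsto\int_MS(J)H\omega^n$ is the moment map. For an isotopy $\{h_t\}$ generated by Hamiltonians $H_t$ of mean zero, put
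\begin{equation}\label{eq=nu}
\nu_J([\{h_t\}])=\int_{\mathbb D}\Omega-\int_0^1\!\!\int_MS(h_tJ)H_t\,\omega^n\,dt .
\end{equation}
Here $\mathbb D$ is a disk bounded by the path $h_tJ$ and the geodesic from $h_1J$ to $J$. Then $\nu_J$ is a well-defined function on $N$, and
\begin{equation}\label{eq=dnu}
\nu_J(fg)-\nu_J(f)-\nu_J(g)=\int_M\Bigl(\int_{\Delta(J_z,(fJ)_z,(fgJ)_z)}\sigma\Bigr)\omega^n(z),
\end{equation}
where $\Delta$ denotes a geodesic triangle. The $\sigma$-areas of geodesic triangles are uniformly bounded \cite{DT}. The quasimorphism $\mush$ is the homogenization of $\nu_J$, and it is independent of $J$ \cite[Theorem 1]{Sh}. For an autonomous $H$ of mean zero, the first term of \eqref{eq=nu} for $\varphi_H^t$ is $O(t^2)$. Hence
\begin{equation}\label{eq=nuprime}
\frac{d}{dt}\Big|_{t=0}\nu_J(\varphi_H^t)=-\int_MS(J)H\,\omega^n .
\end{equation}

\subsection{The forms $B_\eta$}

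For a $1$-form $\theta$ and a vector field $Y$, contracting $\theta\wedge\omega^n=0$ with $Y$ gives
\begin{equation}\label{eq=contract}
\theta(Y)\,\omega^n=n\,\theta\wedge\iota_Y\omega\wedge\omega^{n-1}.
\end{equation}
We say that a closed $2$-form $\eta$ has \emph{constant trace} if $n\eta\wedge\omega^{n-1}=A_\eta\omega^n$. The following computation is known in the theory of Lichnerowicz cocycles \cite{Viz,DR}.

\begin{lem}\label{lem=Lich}
Every class in $\HHH^2(M;\RR)$ has a representative $\eta$ of constant trace. For such an $\eta$ and all symplectic vector fields $X$ and $Y$,
\[
\int_M\eta(X,Y)\,\omega^n=B_\eta([\iota_X\omega],[\iota_Y\omega]).
\]
\end{lem}

\begin{proof}
For a closed $2$-form $\rho$, the top form $n\rho\wedge\omega^{n-1}-A_\rho\omega^n$ is exact. Every $(2n-1)$-form can be written as $n\theta\wedge\omega^{n-1}$. So $\rho-d\theta$ has constant trace for some $\theta$.

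Put $\alpha=\iota_X\omega$ and $\beta=\iota_Y\omega$. Contracting $n\,\eta\wedge\alpha\wedge\omega^{n-1}=0$ with $Y$ and using \eqref{eq=contract}, we obtain
\[
\eta(Y,X)\,\omega^n+A_\eta\,\omega(X,Y)\,\omega^n-n(n-1)\,\alpha\wedge\beta\wedge\eta\wedge\omega^{n-2}=0 .
\]
By \eqref{eq=contract} again, $\omega(X,Y)\omega^n=n\alpha\wedge\beta\wedge\omega^{n-1}$. Integration finishes the proof.
\end{proof}

We record several ways of computing $B_\eta$. On a product $M=M_1\times M_2$, a sum $\eta_1+\eta_2$ of forms of constant trace has constant trace. So Lemma~\ref{lem=Lich} gives
\begin{equation}\label{eq=product}
\frac{B^M_{\eta_1+\eta_2}}{\vol(M)}=\frac{B^{M_1}_{\eta_1}}{\vol(M_1)}\oplus\frac{B^{M_2}_{\eta_2}}{\vol(M_2)} .
\end{equation}
On a surface we have $B_\eta=A_\eta\bb_\omega$.

Let $n\geq2$, and let $\hat M$ be a one-point blow-up of $M$ with exceptional class $e$ and symplectic class $[\omega]-\delta e$. We have $c_1(\hat M)=c_1(M)-(n-1)e$ and $\langle(-e)^n\rangle=-1$. Moreover, $e$ annihilates all classes of positive degree pulled back from $M$. Therefore
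\begin{equation}\label{eq=blowup}
B^{\hat M}_{c_1(\hat M)}=B^M_{c_1}+n(\hat A-A_{c_1})\bb_\omega,\qquad
\hat A=n\,\frac{\langle c_1\omega^{n-1}\rangle-(n-1)\delta^{n-1}}{\vol(M)-\delta^n}.
\end{equation}

Next, consider the polynomial $Z_M(\xi)=\langle\xi^n\rangle$ on $\HHH^2(M;\RR)$. Since $A_\eta=(\partial_\eta\log Z_M)([\omega])$, one more differentiation gives
\begin{equation}\label{eq=Hess}
B_\eta(v,w)=-\vol(M)\,(\partial_\eta\partial_{vw}\log Z_M)([\omega]).
\end{equation}
Let $L_1,\dots,L_k$ be complex line bundles over $M$, with $e_j=c_1(L_j)$. Let $W$ be the fiber product of the sphere bundles $\mathbb P(L_j\oplus\CC)$, and let $\gamma_j$ be their vertical first Chern classes. Then $\gamma_j^2=e_j^2$, and $\gamma_j$ has degree two on the fiber. So the fiber integral of $\exp(\epsilon\gamma_j)$ is $\int_{-\epsilon}^\epsilon\exp(te_j)\,dt$. This yields the Duistermaat--Heckman formula
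\begin{equation}\label{eq=DH}
Z_W\Bigl(\xi+\epsilon\sum_j\gamma_j\Bigr)=C\int_{[-\epsilon,\epsilon]^k}Z_M\Bigl(\xi+\sum_jt_je_j\Bigr)dt\qquad(\xi\in\HHH^2(M;\RR)),
\end{equation}
where $C>0$ depends only on $n$ and $k$.

\section{General recipe for constructing invariant quasimorphisms}\label{sec=recipe}

In this section, $\ff=\{f_t\}_{t\in[0,1]}$ and $\gf=\{g_t\}_{t\in[0,1]}$ are smooth symplectic isotopies starting at the identity. We let $\ff\gf$ be $\{g_t\}$ followed by $\{f_tg_1\}$, reparametrized so as to be smooth. It represents the product in $G$.

\begin{defn}[$\eta$-index]\label{defn=index}
Let $\eta$ be a closed $2$-form. An \emph{$\eta$-index} is a real function $a(\ff,x)$ of an isotopy and a point of $M$, with the following properties.
\begin{enumerate}
\item For each $\ff$, the function $x\mapsto a(\ff,x)$ is bounded and Borel.
\item If $f_{s,t}$ is a smooth homotopy from $\ff^0$ to $\ff^1$ with fixed ends, then
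\[
a(\ff^1,x)-a(\ff^0,x)=\int_0^1\!\!\int_0^1\eta\bigl(\partial_sf_{s,t}(x),\partial_tf_{s,t}(x)\bigr)\,ds\,dt .
\]
\item The function $c(\ff,\gf,x)=a(\ff\gf,x)-a(\ff,g_1(x))-a(\gf,x)$ is uniformly bounded.
\end{enumerate}
\end{defn}

By (2), an $\eta$-index is invariant under reparametrization.

\begin{prop}[averaging an $\eta$-index]\label{prop=recipe}
Let $\eta$ have constant trace, and let $a$ be an $\eta$-index. Write $p(t)$ for the flux of $\{f_\tau\}_{\tau\in[0,t]}$. Then
\[
\Psi(\ff)=\int_Ma(\ff,x)\,\omega^n-\frac12\int_0^1B_\eta(p(t),\dot p(t))\,dt
\]
depends only on the class of $\ff$ in $G$, and
\begin{equation}\label{eq=dPsi}
\Psi(fg)-\Psi(f)-\Psi(g)=\frac12B_\eta(\bar f,\bar g)+\int_Mc(\ff,\gf,x)\,\omega^n .
\end{equation}
The restriction $\Psi|_N$ is a quasimorphism. Its homogenization $\mu$ belongs to $\QQQ(N)^G$ and satisfies $\bb_\mu=B_\eta$.
\end{prop}

\begin{proof}
Let $f_{s,t}$ be a homotopy with fixed ends. Write $\partial_tf_{s,t}=X\circ f_{s,t}$ and $\partial_sf_{s,t}=Y\circ f_{s,t}$, and let $p(s,t)$ be the flux of $\{f_{s,\tau}\}_{\tau\leq t}$. Since the flux is homotopy invariant, $\partial_tp=[\iota_X\omega]$ and $\partial_sp=[\iota_Y\omega]$. By Definition~\ref{defn=index}~(2), the invariance of $\omega^n$ and Lemma~\ref{lem=Lich}, the first integral in $\Psi$ changes by
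\[
\int_0^1\!\!\int_0^1\!\!\int_M\eta(Y,X)\,\omega^n\,ds\,dt=\int_0^1\!\!\int_0^1B_\eta(\partial_sp,\partial_tp)\,ds\,dt .
\]
Since $\partial_sp=0$ at $t=0$ and $t=1$, integration by parts gives
\[
\frac{d}{ds}\,\frac12\int_0^1B_\eta(p,\partial_tp)\,dt=\int_0^1B_\eta(\partial_sp,\partial_tp)\,dt .
\]
The two changes cancel, so $\Psi$ is defined on $G$.

The flux path of $\ff\gf$ is that of $\gf$, followed by that of $\ff$ translated by $\bar g$. Its area term is thus the sum of the two area terms plus $\frac12B_\eta(\bar g,\bar f)$. As $g_1$ preserves $\omega^n$, we obtain \eqref{eq=dPsi}.

Put $K=\vol(M)\sup|c|$. By \eqref{eq=dPsi}, $\Psi|_N$ has defect at most $K$. For $h\in N$ and $g\in G$, apply \eqref{eq=dPsi} to both sides of $gh=(ghg^{-1})g$. This gives $|\Psi(ghg^{-1})-\Psi(h)|\leq2K$, so $\mu$ is $G$-invariant. In the same way, the identity $fg=[f,g]\,gf$ gives
\[
\bigl|\Psi([f,g])-\tfrac12B_\eta(\bar f,\bar g)+\tfrac12B_\eta(\bar g,\bar f)\bigr|\leq3K .
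\]
Since $\mu-\Psi$ is bounded on $N$, formula \eqref{eq=limit} shows that $\bb_\mu=B_\eta$.
\end{proof}

\section{The Maslov index and the proof of Theorem~\ref{mthm=formula}}\label{sec=Sh}

\subsection{The Maslov index as a $\rho$-index}

Fix $J$. A linear symplectic map $T\colon T_xM\to T_yM$ has a polar decomposition $T=RU$, where $U$ is unitary and $R$ is positive, symmetric and symplectic. Set
\[
u(T)=\det\nolimits_\CC U\colon\Lambda_x\to\Lambda_y .
\]
Given $\ff$ and $x$, let $\Pi_t\colon\Lambda_x\to\Lambda_{f_t(x)}$ be parallel transport along the trajectory of $x$. Define a continuous function $a_t$ by
\[
\Pi_t=e^{2\pi ia_t}\,u(df_t(x)),\qquad a_0=0,
\]
and put $a(\ff,x)=a_1$.

\begin{lem}\label{lem=Maslov}
The function $a$ is a $\rho$-index. There is a real constant $\kappa$ such that
\begin{equation}\label{eq=c}
c(\ff,\gf,x)=\kappa\int_{\Delta(J_z,(f_1J)_z,(f_1g_1J)_z)}\sigma,\qquad z=f_1g_1(x).
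\end{equation}
\end{lem}

\begin{proof}
The function $a(\ff,\cdot)$ is smooth. During a homotopy with fixed ends, $u(df_1(x))$ is constant. Meanwhile $\Pi_1$ is multiplied by the holonomy $\exp(2\pi i\int\rho)$, where the integral is over the swept square. By continuity in $s$, this proves (2) of Definition~\ref{defn=index}.

Formula \eqref{eq=c} is the classical relation between the Maslov cocycle and symplectic area \cite{DG}, and we recall the argument. On the Siegel space of $T_yM$, consider the Hermitian line bundle with fiber $\Lambda^n_\CC(T_yM,J')$ over $J'$, with its canonical invariant connection. Parallel transport along the geodesic $s\mapsto R^sJ_yR^{-s}$ is induced by $R^s$. Hence $u(T)$ is the map induced by $T$, followed by parallel transport along the geodesic from $T_*J_x$ to $J_y$.

By invariance of the connection, $u(T_1)u(T_2)$ is the map induced by $T_1T_2$, followed by parallel transport along the broken geodesic from $(T_1T_2)_*J$ through $(T_1)_*J$ to $J$. So $u(T_1)u(T_2)$ and $u(T_1T_2)$ differ by the holonomy around a geodesic triangle. The curvature is an invariant $2$-form on the Siegel space, and is therefore a constant multiple of $\sigma$. Thus
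\[
u(T_1)u(T_2)=\exp\Bigl(2\pi i\kappa\int_\Delta\sigma\Bigr)u(T_1T_2)
\]
for a constant $\kappa$. This proves \eqref{eq=c} modulo $\ZZ$. If we truncate $\ff$ at time $\tau$, both sides of \eqref{eq=c} are continuous in $\tau$ and vanish at $\tau=0$. So they are equal. Property (3) now follows from the bound on the areas of geodesic triangles.
\end{proof}

\subsection{Proof of Theorem~\ref{mthm=formula}}

Since $\mush$ is independent of $J$, we may choose $J$ conveniently. We take it so that, on a small Darboux ball $O$ centered at the origin, the associated metric is
\[
\frac{dx_1^2}{1+x_1^3}+(1+x_1^3)\,dy_1^2+\sum_{i>1}(dx_i^2+dy_i^2).
\]
This metric is K\"ahler, so the canonical connection on $O$ is the Levi-Civita connection $\nabla$. The first factor has Gaussian curvature $-3x_1$, so $S(J)$ is non-constant on $O$. Choose $H$ supported in $O$, of mean zero, with $\int_MS(J)H\omega^n\neq0$.

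By Lemma~\ref{lem=Lich}, there is a $1$-form $\theta$ such that $\eta=\rho-d\theta$ has constant trace. Then
\[
a'(\ff,x)=a(\ff,x)-\int_{\{f_t(x)\}}\theta
\]
is an $\eta$-index with the same function $c$. Let $\Psi$ be the function obtained from $a'$ by Proposition~\ref{prop=recipe}. We will show that
\begin{equation}\label{eq=identify}
\Psi|_N=\nu_J .
\end{equation}

By \eqref{eq=dnu}, \eqref{eq=dPsi} and \eqref{eq=c}, the function $\Psi|_N-\kappa\nu_J$ is a homomorphism. As $N$ is perfect, $\Psi|_N=\kappa\nu_J$. To find $\kappa$, we differentiate along $\varphi_H^t$.

After parallel transport back to $x$, the map $d\varphi_H^t(x)$ equals $\mathrm{id}+t\nabla X_H+O(t^2)$. The derivative of its unitary part is the skew-symmetric part of $\nabla X_H$. The complex trace of this is
\[
-\tfrac i2\operatorname{tr}(J\nabla X_H)=-\tfrac i2\operatorname{div}(JX_H).
\]
So $\dot a_0=\frac1{4\pi}\operatorname{div}(JX_H)$, whose integral over $M$ is zero. The area term of $\Psi$ vanishes on Hamiltonian isotopies. By \eqref{eq=contract}, Stokes' theorem and the identity $n\,d\theta\wedge\omega^{n-1}=(S(J)-A_{c_1})\omega^n$, we get
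\[
\frac{d}{dt}\Big|_{t=0}\Psi(\varphi_H^t)=-\int_M\theta(X_H)\,\omega^n=-n\int_MH\,d\theta\wedge\omega^{n-1}=-\int_MS(J)H\,\omega^n .
\]
Comparison with \eqref{eq=nuprime} gives $\kappa=1$, which proves \eqref{eq=identify}. Thus $\mush$ is the homogenization of $\Psi|_N$, and Proposition~\ref{prop=recipe} gives $\bb_{\mush}=B_{c_1}$. \qed

\section{Bounded classes and the proof of Theorem~\ref{mthm=bounded}}\label{sec=bounded}

Represent the given bounded class by a form $\eta$ of constant trace, and also by a bounded singular cocycle $b$. By Proposition~\ref{prop=recipe}, it suffices to construct an $\eta$-index. By the de Rham theorem, there is a $1$-cochain $q$ such that
\begin{equation}\label{eq=q}
\int_\Delta\eta-b(\Delta)=q(\partial\Delta)
\end{equation}
for every smooth singular $2$-simplex $\Delta$. A bounded class vanishes on $\pi_2(M)$, because $S^2$ has zero simplicial volume. By the Hurewicz theorem, the lift of $\eta$ to the universal cover of $M$ therefore has a primitive $\vartheta$.

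Fix a base point $x_0$ and a lift of it. For a piecewise smooth loop $\ell$ at $x_0$, let $I(\ell)$ be the integral of $\vartheta$ over the lift of $\ell$. For each $\gamma\in\pi_1(M,x_0)$, choose a smooth representative $\ell_\gamma$ that is constant near its ends, with $\ell_1$ constant. Set
\[
a(\ell)=I(\ell)-I(\ell_\gamma)+q(\ell_\gamma),\qquad\gamma=[\ell].
\]
Under a homotopy of $\ell$, this number changes by the swept $\eta$-area. So $a(\ell*\ell')-a(\ell)-a(\ell')$ depends only on $\gamma=[\ell]$ and $\gamma'=[\ell']$.

To compute it, take $\ell=\ell_\gamma$ and $\ell'=\ell_{\gamma'}$, and take a smooth simplex $\Delta$ with $\partial\Delta=\ell_\gamma+\ell_{\gamma'}-\ell_{\gamma\gamma'}$. By \eqref{eq=q},
\begin{equation}\label{eq=loopdefect}
a(\ell*\ell')-a(\ell)-a(\ell')=q(\ell_{\gamma\gamma'})+\int_\Delta\eta-q(\ell_\gamma)-q(\ell_{\gamma'})=b(\Delta).
\end{equation}

Next choose paths $s_x$ from $x_0$ to $x$, of uniformly bounded length and depending on $x$ in a Borel manner. For instance, cover $M$ by finitely many balls and use a smooth family on each of them. Define
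\[
a(\ff,x)=a\bigl(s_x*\{f_t(x)\}*s_{f_1(x)}^{-1}\bigr).
\]
For fixed $\ff$, these loops have bounded length, and so they lie in finitely many homotopy classes. This gives (1) of Definition~\ref{defn=index}. Property (2) is Stokes' theorem. Property (3) follows from \eqref{eq=loopdefect}, since backtracking along $s_{g_1(x)}$ changes neither $I$ nor the homotopy class. We let $\mu_\eta$ be the quasimorphism given by Proposition~\ref{prop=recipe}. \qed

\section{The optimal bound and the proof of Theorem~\ref{mthm=dimension}}\label{sec=dimension}

\subsection{$\RR$-bilinearity of $\bb_\mu$}

The following lemma is a weak form, for $N$, of Edtmair's result \cite[Corollary 1.4]{Ed}.

\begin{lem}\label{lem=local}
Every homogeneous quasimorphism $\mu$ on $N$ is bounded on a neighborhood of the identity in the $C^\infty$-topology.
\end{lem}

\begin{proof}
The group $\Symp_0(M,\omega)$ is Polish and locally contractible, so its fundamental group is countable and $G$ is Polish. The kernel $N$ of the flux is closed in $G$, and hence Polish.

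Let $C_k\subset N$ be the set of products of $k$ commutators of elements of $N$. It is analytic, so it has the Baire property \cite[Theorem 21.6]{Ke}. Since $N$ is perfect, the sets $C_k$ cover $N$, and one of them is non-meager. For this $k$, Pettis' theorem \cite[Theorem 9.9]{Ke} says that $C_k^{-1}C_k=C_{2k}$ contains a neighborhood of the identity. On $C_{2k}$ we have $|\mu|\leq4kD(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{mthm=dimension}~(1)}]
Let $f_s$ be the flow of a closed form representing $v$, and let $g\in G$. The path $s\mapsto[f_s,g]$ in $N$ is continuous. By Lemma~\ref{lem=local} and Theorem~\ref{thm=known}, the additive function $s\mapsto\bb_\mu(sv,\bar g)$ is bounded near $0$. Hence it is linear. The bound on the dimension follows from the injectivity in Theorem~\ref{thm=known}.
\end{proof}

\subsection{Manifolds on which every form is realized}

\begin{proof}[Proof of Theorem~\textup{\ref{mthm=dimension}~(2)}]
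Put $k=m(m-1)/2$. By Theorem~\ref{mthm=bounded}, it suffices to find $M$ with first Betti number $m$, together with bounded classes $\eta_1,\dots,\eta_k$ such that the forms $B_{\eta_j}$ are linearly independent. By \eqref{eq=product}, we may multiply by $\CC P^{n-2}$ at the end. So we only treat $n=2$.

\smallskip
\emph{Step 1: arbitrary classes.}
By Gompf \cite{Go}, there is a closed symplectic $4$-manifold $(M_0,\omega_0)$ with fundamental group $\ZZ^m$. After a perturbation, we may assume that $[\omega_0]$ is rational. If $m\leq1$, we are done, so let $m\geq2$.

The cup product $\bigwedge^2\HHH^1(M_0;\RR)=\HHH^2(\ZZ^m;\RR)\to\HHH^2(M_0;\RR)$ is injective by Hopf's theorem. Writing $Z=\vol(M_0)$, the Hessian of $\log Z_{M_0}$ at $[\omega_0]$ is
\[
(\eta,\xi)\longmapsto\frac{2\langle\eta\,\xi\rangle}{Z}-\frac{4\langle\eta\,\omega_0\rangle\langle\xi\,\omega_0\rangle}{Z^2}.
\]
It equals $2/Z$ times the intersection form on $[\omega_0]^\perp$, and $-2/Z$ times the intersection form on $\RR[\omega_0]$. These two subspaces are orthogonal for it, so it is non-degenerate. By \eqref{eq=Hess}, every alternating form on $\HHH^1(M_0;\RR)$ is some $B^{M_0}_\theta$. Choose integral classes $\theta_1,\dots,\theta_k$ such that the forms $B^{M_0}_{\theta_j}$ are a basis.

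\smallskip
\emph{Step 2: bounded classes.}
Let $E$ be Mumford's fake projective plane \cite{Mu}. It has first Betti number zero, and it is a compact quotient of the complex ball \cite{Yau}. Its canonical class $y$ is an integral K\"ahler class. This class is bounded, because $E$ is negatively curved \cite{Gr}.

Let $y_j$ be the pull-back of $y$ from the $j$-th copy of $E$ in $M_0\times E^k$. Take line bundles $L_j$ with $c_1(L_j)=\theta_j+y_j$, and let $W$ be the fiber product of the bundles $\mathbb P(L_j\oplus\CC)$. Then $\HHH^1(W;\RR)=\HHH^1(M_0;\RR)$. For small $\epsilon>0$, Thurston's construction for symplectic fibrations gives a symplectic form $\omega_W$ in the class $[\omega_0]+\sum y_j+\epsilon\sum\gamma_j$.

Let $\xi=vw$ with $v,w\in\HHH^1(M_0;\RR)$. By \eqref{eq=DH}, the function $Z_W([\omega_W]+s\xi+\sum u_jy_j)$ is a positive constant times
\[
\int_{[-\epsilon,\epsilon]^k}Z_{M_0}\Bigl([\omega_0]+s\xi+\sum_it_i\theta_i\Bigr)\prod_i(1+t_i+u_i)^2\,dt .
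\]
Give the cube the probability measure whose density is proportional to the integrand at $s=0$, $u=0$. Differentiating under the integral sign, we find
\[
(\partial_{y_j}\partial_\xi\log Z_W)([\omega_W])=\operatorname{Cov}\Bigl(\phi(t),\frac2{1+t_j}\Bigr),\qquad
\phi(t)=(\partial_\xi\log Z_{M_0})\Bigl([\omega_0]+\sum_it_i\theta_i\Bigr).
\]
The measure is uniform up to a factor $1+O(\epsilon)$, so $\operatorname{Cov}(t_i,t_j)=\delta_{ij}\epsilon^2/3+O(\epsilon^3)$. Expanding both functions to first order and using \eqref{eq=Hess}, we obtain
\[
\frac{B^W_{y_j}}{\vol(W)}=-\frac{2\epsilon^2}3\,\frac{B^{M_0}_{\theta_j}}{\vol(M_0)}+O(\epsilon^3).
\]
Thus the forms $B^W_{y_j}$ are linearly independent for small $\epsilon$. Fix such an $\epsilon$ that is rational.

\smallskip
\emph{Step 3: reduction to dimension four.}
Let $W'=W\times E$, with its product form $\omega'$, and write $2r=\dim W'$. Let $y_0$ be the pull-back of $y$ from the new factor. Then $A_{y_0}>0$, and $B^{W'}_{y_0}=0$ by \eqref{eq=product}. The classes $\eta_j=y_j-(A_{y_j}/A_{y_0})y_0$ on $W'$ are bounded and satisfy $A_{\eta_j}=0$. By \eqref{eq=product}, the forms
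\[
B^{W'}_{\eta_j}(v,w)=-r(r-1)\int_{W'}v\,w\,\eta_j\,\omega'^{\,r-2}
\]
are still linearly independent.

Donaldson's theorem \cite{Do} states that, on a closed symplectic manifold with rational class, some positive multiple of that class is Poincar\'e dual to a symplectic hypersurface. If the ambient dimension is at least six, the inclusion may be taken to induce isomorphisms on $\pi_0$ and $\pi_1$. Applying this $r-2$ times, we obtain a connected symplectic $4$-manifold $M\subset W'$. It has the same fundamental group as $W'$, and it is dual to $d[\omega']^{r-2}$ for some $d>0$.

The restrictions of the $\eta_j$ to $M$ are bounded, and $\int_M\eta_j\omega'=0$. Hence
\[
B^M_{\eta_j}(v,w)=-2d\int_{W'}v\,w\,\eta_j\,\omega'^{\,r-2}.
\]
These forms are linearly independent, as required.
\end{proof}

\section{Proof of Theorem~\ref{mthm=examples}}\label{sec=examples}

Fix $\mu\in\QQQ(N)^G$. By Theorem~\ref{mthm=dimension}~(1), the form $\bb_\mu$ is $\RR$-bilinear.

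\subsection{Products of surfaces}

Closed $1$-forms pulled back from different factors have commuting flows. So $\bb_\mu$ is block diagonal with respect to $\HHH^1(M;\RR)=\bigoplus\HHH^1(\Sigma_i;\RR)$. The block of a torus vanishes, because translations commute.

Let $\Sigma$ be a factor of genus at least two. Every symplectic basis $(a_i,b_i)$ of $\HHH^1(\Sigma;\ZZ)$ is dual to a standard system of simple closed curves, in which curves with different indices are disjoint. Disjoint curves are dual to closed forms with disjoint supports, and the flows of these forms commute. Hence $\bb_\mu$ vanishes on any two basis elements with different indices.

For $i\neq j$, replacing $a_i$ by $a_i+a_j$ and $b_j$ by $b_j-b_i$ gives another symplectic basis. Therefore
\[
0=\bb_\mu(a_i+a_j,\,b_j-b_i)=\bb_\mu(a_j,b_j)-\bb_\mu(a_i,b_i).
\]
So the block of $\Sigma$ is a multiple of the intersection form.

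Conversely, the area class of $\Sigma$ is bounded. By Theorem~\ref{mthm=bounded} and \eqref{eq=product}, its pull-back to $M$ realizes a non-zero multiple of the intersection form of $\Sigma$. This proves (1). \qed

\subsection{Blow-ups of tori}

Write the torus as $T_x\times T_y$, with $T_x=T_y=\prod_i\RR/2r_i\ZZ$ and $\omega=\sum dx_i\wedge dy_i$. The set $O=T_x\setminus\{|x|\leq r\}$ is connected, and $O\times T_y$ is an open subset of $M$.

Regard $F\in C_c^\infty(O)$ as a function on $M$, and put $\zeta(F)=\mu(\varphi_F^1)$. The flows of such functions commute, so $\zeta$ is additive. By Lemma~\ref{lem=local}, it is a distribution on $O$.

Let $K\subset O$ be compact. Subtract from $dy_j$ the differential of a cut-off of $y_j$, equal to $y_j$ near the ball and supported in a slightly larger ball. This gives a closed form on $M$ in the class $[dy_j]$. For small $t$, its flow $g_t$ translates $K\times T_y$ by $t$ in the $x_j$-direction. Since $\mu$ is $G$-invariant, $\partial\zeta/\partial x_j=0$ for all $j$. Hence $\zeta(F)=\lambda\int_OF\,dx$ for a constant $\lambda$.

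Represent $[dx_i]$ by $\chi_i(x_i)\,dx_i$, where $\chi_i$ is supported near $r_i$ and has integral $2r_i$. The flows of these forms commute, so $\bb_\mu([dx_i],[dx_j])=0$. By symmetry, $\bb_\mu([dy_i],[dy_j])=0$.

Let $f$ be the time-one map of the flow of $\chi_i\,dx_i$, and take $g_t$ as above for $K=\{x_i\in\operatorname{supp}\chi_i\}$. If $i\neq j$, then $f$ commutes with $g_t$ for small $t$. If $i=j$, then $[f^k,g_t]=\varphi^1_{kF}$, where
\[
F(x)=\int_{x_i-t}^{x_i}\chi_i,\qquad\int_OF\,dx=t\operatorname{vol}(T_x).
\]
By \eqref{eq=limit}, we get $\bb_\mu([dx_i],[dy_j])=\lambda\operatorname{vol}(T_x)\delta_{ij}$. Thus $\dim\VV(M,\omega)\leq1$.

Finally, the torus has $c_1=0$. So Theorem~\ref{mthm=formula} and \eqref{eq=blowup} give $\bb_{\mush}=n\hat A\,\bb_\omega\neq0$. This proves (2). \qed

\section{Proofs of the applications}\label{sec=appl}

\subsection{Proof of Corollary~\ref{cor=ext}}

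The criterion follows from Theorems~\ref{thm=known} and~\ref{mthm=formula}. In case (1), we have $B_{c_1}=n\lambda\bb_\omega$, which is non-degenerate by the hard Lefschetz theorem. In case (2), the right-hand side of the first formula in \eqref{eq=blowup} vanishes for at most one value of $\hat A$. Since $\hat A$ is a non-constant rational function of $\delta$, only finitely many $\delta$ are excluded. The assertion on the Reznikov class follows from \cite[Main result 3]{KKMMM1}. \qed

\subsection{Proof of Theorem~\ref{thm=commuting}}

Item (1) follows from \eqref{eq=limit} and Theorems~\ref{mthm=formula} and~\ref{mthm=bounded}.

For (2), the element $z=[f,g]$ lies in $\pi_1(\Ham(M,\omega))$ and is central in $G$. So $[f^k,g]=z^k$, and $B_\eta(\bar f,\bar g)=\mu_\eta(z)$ by \eqref{eq=limit}. It suffices to prove that the function $\Psi$ constructed in Section~\ref{sec=bounded} is bounded on $\pi_1(\Ham(M,\omega))$.

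Let $\{h_t\}_{t\in\RR/\ZZ}$ be a Hamiltonian loop, generated by $H_t$ of mean zero. For an aspherical $M$, the fundamental group of the space of self-maps of $M$, based at the identity, is the center of $\pi_1(M)$ \cite{Got}. So $(t,x)\mapsto h_t(x)$ extends to a smooth map $F\colon\mathbb D\times M\to M$, where $\mathbb D$ is the unit disk. By construction,
\[
\Psi(\{h_t\})=q(\ell_1)\vol(M)+\int_{\mathbb D\times M}F^*\eta\wedge\omega^n .
\]
We claim that the last integral vanishes.

The form $F^*\omega-\omega$ restricts to zero on the slice $t=0$ of the boundary. Hence it equals $d\zeta$ for some $1$-form $\zeta$ on $\mathbb D\times M$. On the boundary it equals $-d(K_t\,dt)$, where $K_t=H_t\circ h_t$. After adding a closed form to $\zeta$, we may therefore assume that $\zeta=(C-K_t)\,dt$ on the boundary, for a constant $C$.

Let $\xi$ be a closed $2$-form of constant trace on $M$. We have $F^*\xi\wedge F^*\omega^n=0$ and
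\[
F^*\omega^n-\omega^n=d\Bigl(\zeta\wedge\sum_{j=0}^{n-1}F^*\omega^j\wedge\omega^{n-1-j}\Bigr).
\]
So Stokes' theorem gives
\[
\int_{\mathbb D\times M}F^*\xi\wedge\omega^n=-n\int_0^1\!\!\int_M(C-K_t)\,h_t^*(\xi\wedge\omega^{n-1})\,dt=-A_\xi C\,\vol(M).
\]
For $\xi=\omega$, the left-hand side is $\int d\zeta\wedge\omega^n=C\vol(M)$, while $A_\omega=n$. Hence $C=0$. Taking $\xi=\eta$ proves the claim, and with it (2).

For (3), the manifold $M$ is aspherical, $\pi_1(M)$ has trivial center, and every class in $\HHH^2(M;\RR)$ is bounded \cite{Gr}. Applying (2) to $\eta=[\omega]$ gives $\langle\bar f\,\bar g\,\omega^{n-1}\rangle=0$. Applying it to a general $\eta$ then gives $\langle\bar f\,\bar g\,\eta\,\omega^{n-2}\rangle=0$. By Poincar\'e duality, $\bar f\,\bar g\,[\omega]^{n-2}=0$. In the K\"ahler case, the hard Lefschetz theorem gives $\bar f\,\bar g=0$. \qed

\subsection{Proof of Proposition~\ref{prop=counter}}

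Let $(\Sigma,\omega_\Sigma)$ be a closed surface of area one and Euler characteristic $\chi<0$. Let $T^4=\RR^4/\ZZ^4$, with $\omega_0=dx_1\wedge dy_1+dx_2\wedge dy_2$. Take a principal $\RR/\ZZ$-bundle $P\to T^4\times\Sigma$ with a connection form $\vartheta$ such that $d\vartheta=dx_1\wedge dy_2+\omega_\Sigma$.

Fix $0<\epsilon<1$. Let $M$ be the sphere bundle obtained from $P\times[-\epsilon,\epsilon]$ by collapsing the boundary circles. Writing $t$ for the last coordinate, equip $M$ with the symplectic form
\[
\omega=\omega_0+\omega_\Sigma+d(t\vartheta).
\]
If $\gamma$ is the vertical first Chern class, then $[\omega]=[\omega_0+\omega_\Sigma]+\epsilon\gamma$ and $c_1=\gamma+\chi[\omega_\Sigma]$.

The vector fields $X$ and $Y$ dual to $dy_1$ and $dx_2$ are the horizontal lifts of $\partial_{x_1}-t\partial_{x_2}$ and $t\partial_{y_1}-\partial_{y_2}$. We have $\omega(X,Y)=t$. So $[X,Y]$ is, up to sign, the generator of the fiber rotation, which has period one and commutes with $X$ and $Y$. Thus $X$ and $Y$ generate an action of the Heisenberg group. The commutator of their time-one maps $f,g\in G$ is one full rotation, and so their images in $\Symp_0(M,\omega)$ commute.

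Put $\xi=\bar f\,\bar g=[dy_1\wedge dx_2]$. The class $\eta=[\omega_\Sigma]$ is bounded. By \eqref{eq=DH}, the function $Z_M([\omega]+\tau\xi+sc_1+u\eta)$ is a positive constant times
\[
\int_{-\epsilon-s}^{\epsilon+s}(1+\tau t)(1+\chi s+u+t)\,dt=2(\epsilon+s)(1+\chi s+u)+\tfrac23\tau(\epsilon+s)^3 .
\]
Its logarithmic derivative in $\tau$ at $\tau=0$ is $(\epsilon+s)^2/\bigl(3(1+\chi s+u)\bigr)$. By \eqref{eq=Hess} and Theorem~\ref{mthm=formula},
\[
\bb_{\mush}(\bar f,\bar g)=-\frac{\epsilon(2-\chi\epsilon)}3\vol(M)\neq0,\qquad B_\eta(\bar f,\bar g)=\frac{\epsilon^2}3\vol(M)\neq0 .
\]
This completes the proof. \qed

\end{document}
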